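\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\def\P{{\mathbb P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}_N}
\newcommand{\opn}{\mathcal{O}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ind}{\mathbf{1}}

\title{\textbf{\Large Propagation of chaos without truncation in a stochastic model for a social network}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a network of $N$ actors who voice opinions $\pm1$ at rates determined by their social pressures. Each opinion resets the pressure of its author and shifts all the other pressures by $\pm h/N$. Löcherbach and Laxa proved strong propagation of chaos for this network at rate $N^{-1/2}$, for bounded initial pressures and any locally Lipschitz rate function. We give a short, self-contained proof of their theorem. It rests on a one-sided Lipschitz inequality for the reset jumps, which holds as soon as one of the two coupled pressures is bounded. The proof needs no a priori estimate on the finite network, no truncation and no deviation inequality.

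\textbf{Keywords:} propagation of chaos, coupling, reset jumps, one-sided Lipschitz condition, social networks.

AMS MSC: 60K35, 60G55, 91D30.
\end{abstract}

\section{Introduction}

This article concerns the mean-field social network of \citet{LL}. In words, the model is the following.

Each of $N\geq2$ actors carries a real number, called its social pressure. An actor with pressure $x$ voices the opinion $o\in\{-1,+1\}$ at rate $\phi(ox)$. Its own pressure then returns to $0$, and $oh/N$ is added to the pressure of everybody else. The function $\phi$ is only assumed to be locally Lipschitz, so it may grow and oscillate arbitrarily fast at infinity.

For large $N$, the input received by an actor is close to a deterministic drift, which leads to a nonlinear limit equation. Theorem~\ref{teo:sde} below says that this equation is well posed. Theorem~\ref{teo:convergence} says that every actor stays within expected uniform distance $CN^{-1/2}$ of its own independent copy of the limit. These are Theorems~2 and~3 of \citet{LL}, under the same hypotheses, and our contribution is the proof. The results of that article on tightness and on invariant measures are separate statements, which we neither use nor revisit.

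The network goes back to \citet{GL} and is related to the neuron model of \citet{DGLP}. Its difficulty is that the limit process is bounded on bounded time intervals while the finite network need not be, so no Lipschitz constant of $\phi$ serves for both. \citet{LL} dominate the number of opinions by a Poisson variable through a combinatorial argument, truncate at a suitable level, and control four remainder terms with a Poisson tail bound. All these steps disappear here. The reason is that a reset from a very large pressure brings an actor \emph{closer} to its bounded copy, so the rate of such resets never has to be estimated.

Several ideas are borrowed. The coupling method is that of \citet{Sz}. The observation that resets can contribute with a favorable sign is due to \citet{FL}, whose work is the closest to ours in spirit. For neurons with spiking rate $f$, they use the distance $|H(x)-H(y)|$ with $H=f+\arctan$. They allow unbounded initial laws, but need convexity and growth conditions on $f$. Our bound on the limit process also follows their argument, as does Proposition~6 of \citet{LL}. Counting the jumps that two coupled processes do not share is the method of \citet{DFH} for Hawkes processes with globally Lipschitz rates. Smoothing the absolute value is a classical device, see \citet{YW}. Other results for non-Lipschitz jump coefficients, under structural or growth conditions, are in \citet{ADF} and \citet{Er}.

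Section~\ref{sec:model} contains the definitions and the statements. The one-sided inequality is established in Section~\ref{sec:reset}. Theorems~\ref{teo:sde} and~\ref{teo:convergence} are deduced from it in Sections~\ref{sec:sde} and~\ref{sec:convergence}.

\section{The model, notation and results}\label{sec:model}

Write $\A=\{1,\dots,N\}$ and $\opn=\{-1,+1\}$, and fix $h>0$ and $\phi:\R\to[0,\infty)$. Let $\bN^{a,o}$, for $a\in\A$ and $o\in\opn$, be independent Poisson measures on $[0,\infty)^2$ with intensity $ds\,dz$, independent of the initial pressures. The network solves
\begin{multline}\label{eq:finite}
U_t^N(a)=U_0^N(a)-\sum_{o\in\opn}\int_0^t\!\int_0^\infty U_{s-}^N(a)\ind\{z\leq\phi(oU_{s-}^N(a))\}\,\bN^{a,o}(ds,dz)\\
+\frac hN\sum_{b\neq a}\sum_{o\in\opn}\int_0^t\!\int_0^\infty o\,\ind\{z\leq\phi(oU_{s-}^N(b))\}\,\bN^{b,o}(ds,dz).
\end{multline}
It is constructed one opinion at a time, and the absence of explosion will come out of the proof. Put
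\[
\Phi(x)=\phi(x)+\phi(-x),\qquad \psi(x)=\phi(x)-\phi(-x).
\]
The limit equation, driven by two such Poisson measures $\bN^{-1}$ and $\bN^{+1}$, is
\begin{equation}\label{eq:limit}
U_t=U_0-\sum_{o\in\opn}\int_0^t\!\int_0^\infty U_{s-}\ind\{z\leq\phi(oU_{s-})\}\,\bN^o(ds,dz)+h\int_0^t\E[\psi(U_s)]\,ds.
\end{equation}
A solution is a càdlàg adapted process for which the last integral is well defined and \eqref{eq:limit} holds. We work under two assumptions.

\begin{assumption}\label{as:phi}
On every compact interval, $\phi$ is Lipschitz.
\end{assumption}

\begin{assumption}\label{as:init}
The initial pressures $U_0^N(a)$, $a\in\A$, are independent copies of $U_0$, and $|U_0|\leq L$ almost surely for some $L>0$.
\end{assumption}

Given a time horizon $T>0$, set
\[
m=\sup_{|x|\leq2h}\Phi(x),\qquad R=2L+2hmT,\qquad K=2R+2h+1.
\]
Let $\kappa$ be the larger of the supremum and the Lipschitz constant of $\phi$ on $[-K,K]$, and let
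\[
\Lambda=2\kappa(R+2h),\qquad C_0=1+2h\sqrt{2\kappa T}+(h+h^2)\kappa T.
\]

\begin{theorem}\label{teo:sde}
Under Assumptions \ref{as:phi} and \ref{as:init}, equation \eqref{eq:limit} has a strong solution, which is pathwise unique. For every $T>0$ it satisfies $\sup_{t\leq T}|U_t|\leq R$ almost surely.
\end{theorem}

\begin{theorem}\label{teo:convergence}
Let Assumptions \ref{as:phi} and \ref{as:init} hold and let $N\geq2$. For $a\in\A$, let $(U_t(a))_{t\geq0}$ be the solution of \eqref{eq:limit} started from $U_0^N(a)$ and driven by $\bN^{a,-1},\bN^{a,+1}$. These $N$ copies are i.i.d. The network \eqref{eq:finite} does not explode, and for all $T>0$ and $a\in\A$,
\[
\E\Big(\sup_{t\leq T}|U_t^N(a)-U_t(a)|\Big)\leq CN^{-1/2},\qquad C=2C_0e^{2\Lambda T}.
\]
The constant $C$ depends only on $L,T,h,\phi$, and is nondecreasing in $L$, $T$ and $h$.
\end{theorem}

The proof of Theorem~\ref{teo:convergence} applies Grönwall's lemma to a single quantity. Call \emph{mismatch} an opinion voiced by an actor but not by its copy, or conversely. The quantity is
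\[
\sqrt{(U_t^N(a)-U_t(a))^2+1/N}\;+\;2h\times(\text{number of mismatches of $a$ up to time $t$}).
\]
A mismatch disturbs the other actors by at most $h$ in total, so the charge $2h$ absorbs its effect. A reset from a very large pressure lowers the first term by more than this charge. Finally, the $1/N$ under the square root allows a Taylor expansion in the small jumps, at a cost of order $N^{-1/2}$.

\section{A one-sided bound for the reset jumps}\label{sec:reset}

Fix $T>0$ and $\varepsilon\in[0,1]$, and let $\rho(u)=\sqrt{u^2+\varepsilon^2}$. Consider two pressures $x,y$ exposed to the same Poisson atom, of opinion $o$ and height $z$. The indicators
\[
i=\ind\{z\leq\phi(ox)\},\qquad j=\ind\{z\leq\phi(oy)\}
\]
tell which of them is reset. We define the cost of the atom as the positive part
\[
G_o(x,y,z)=\Big[\rho\big((1-i)x-(1-j)y\big)-\rho(x-y)+2h|i-j|\Big]^+.
\]
The point of the next proposition is that $x$ is unrestricted.

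\begin{proposition}\label{prop:reset}
Under Assumption \ref{as:phi}, for all $x\in\R$ and $|y|\leq R$,
\[
\sum_{o\in\opn}\int_0^\infty G_o(x,y,z)\,dz\leq\Lambda|x-y|.
\]
\end{proposition}

\begin{proof}
The function $\rho$ is even, $1$-Lipschitz and minimal at $0$, and $|u|\leq\rho(u)\leq|u|+1$. If $i=j$, then $G_o=0$. If only $y$ is reset, the change in $\rho$ is $\rho(x)-\rho(x-y)\leq R$. If only $x$ is reset, it is $\rho(y)-\rho(x-y)\leq\rho(y)-\rho(0)\leq R$. Hence $G_o\leq(R+2h)|i-j|$.

For $|x|\leq K$ this suffices, since $\int_0^\infty|i-j|\,dz=|\phi(ox)-\phi(oy)|\leq\kappa|x-y|$.

For $|x|>K$ we have $|x-y|>R+2h+1$. A reset of $x$ alone then costs nothing, because
\[
\rho(y)-\rho(x-y)+2h\leq R+1-|x-y|+2h<0.
\]
Thus $G_o\leq(R+2h)j$, and $\int_0^\infty j\,dz=\phi(oy)\leq\kappa\leq\kappa|x-y|$.
\end{proof}

\section{Proof of Theorem \ref{teo:sde}}\label{sec:sde}

\begin{proof}
It is enough to work on $[0,T]$, since by uniqueness the solutions for different horizons agree. Let $\|\cdot\|$ be the norm of $L^1([0,T])$. For a deterministic $\beta\in L^1([0,T])$, consider \eqref{eq:limit} with its last term replaced by $\int_0^t\beta_s\,ds$. A solution follows this drift between resets, so it is bounded by $L+\|\beta\|$. Only finitely many atoms can therefore cause a reset, and examining them in chronological order gives a unique solution $Y^\beta$, which is strong. The solutions of \eqref{eq:limit} are exactly the processes $Y^\beta$ for which $\beta$ is a fixed point of
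\[
(\Gamma\beta)_t=h\,\E[\psi(Y_t^\beta)].
\]

\textbf{Step 1. An invariant ball.} From position $y$, a reset occurs at rate $\Phi(y)$ and lowers the absolute value by $|y|$. Hence
\[
0\leq\E|Y_T^\beta|\leq L+\|\beta\|-\int_0^T\E\big[|Y_s^\beta|\Phi(Y_s^\beta)\big]\,ds.
\]
Distinguishing $|y|\leq2h$ from $|y|>2h$ gives $2h|\psi(y)|\leq2h\Phi(y)\leq|y|\Phi(y)+2hm$, so
\[
2\|\Gamma\beta\|\leq\|\beta\|+L+2hmT.
\]
The closed ball $B=\{\beta:\|\beta\|\leq L+2hmT\}$ is thus mapped into itself and contains every fixed point. For $\beta\in B$ we have $|Y^\beta|\leq R$ on $[0,T]$.

\textbf{Step 2. Contraction.} Let $\beta,\beta'\in B$. Proposition~\ref{prop:reset} with $\varepsilon=0$ gives
\[
\E|Y_t^\beta-Y_t^{\beta'}|\leq\int_0^t|\beta_s-\beta'_s|\,ds+\Lambda\int_0^t\E|Y_s^\beta-Y_s^{\beta'}|\,ds.
\]
As $\psi$ is $2\kappa$-Lipschitz on $[-R,R]$, Grönwall's lemma yields
\[
|(\Gamma\beta)_t-(\Gamma\beta')_t|\leq c\int_0^t|\beta_s-\beta'_s|\,ds,\qquad c=2h\kappa e^{\Lambda T}.
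\]
By iteration, $\|\Gamma^k\beta-\Gamma^k\beta'\|\leq\frac{(cT)^k}{k!}\|\beta-\beta'\|$. Some power of $\Gamma$ is a contraction of $B$, so $\Gamma$ has exactly one fixed point.
\end{proof}

\section{Proof of Theorem \ref{teo:convergence}}\label{sec:convergence}

\begin{proof}
The copies $U(a)$ are i.i.d., being the same function of i.i.d.\ data, and they are bounded by $R$ on $[0,T]$. Take $\varepsilon=N^{-1/2}$, so that $|\rho'|\leq1$ and $0\leq\rho''\leq N^{1/2}$. Omitting the arguments $(s,z)$, write
\[
i^{a,o}=\ind\{z\leq\phi(oU_{s-}^N(a))\},\qquad j^{a,o}=\ind\{z\leq\phi(oU_{s-}(a))\}.
\]
Set $\Delta_t(a)=U_t^N(a)-U_t(a)$ and
\[
D_t(a)=\sum_{o\in\opn}\int_0^t\!\int_0^\infty|i^{a,o}-j^{a,o}|\,\bN^{a,o}(ds,dz),\qquad
Q_t(a)=\rho(\Delta_t(a))+2hD_t(a).
\]
Let $Z$ be the total number of opinions voiced by the $N$ copies during $[0,T]$. Then $\E Z\leq2\kappa TN$. Fix $n\geq1$, let $\tau_n$ be the time of the $n$-th opinion in the network (infinite if there is none), and put
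\[
q(t)=\max_{a\in\A}\E\Big(\sup_{s\leq t\wedge\tau_n}Q_s(a)\Big),\qquad t\leq T.
\]
This is finite, because $|\Delta_s(a)|\leq L+nh/N+R$ and $D_s(a)\leq n+Z$ for $s\leq T\wedge\tau_n$. No constant below depends on $n$.

\textbf{Step 1. A pathwise inequality.} Fix $a$. The process $Q(a)$ changes in three ways.
\begin{itemize}
\item Between jumps, its derivative is $-h\rho'(\Delta_s(a))\,\E[\psi(U_s(a))]$.
\item At an atom $(s,z)$ of $\bN^{a,o}$, it increases by at most $G_o(U_{s-}^N(a),U_{s-}(a),z)$.
\item At an atom of $\bN^{b,o}$ with $b\neq a$, the difference $\Delta=\Delta_{s-}(a)$ is shifted by $oh\,i^{b,o}/N$. We replace $i^{b,o}$ by $j^{b,o}$ using $|\rho'|\leq1$, and then apply Taylor's formula:
\[
\rho\Big(\Delta+\frac{oh}Ni^{b,o}\Big)-\rho(\Delta)\leq\frac hN|i^{b,o}-j^{b,o}|+\frac{oh}N\rho'(\Delta)\,j^{b,o}+\frac{h^2}{2N^{3/2}}\,j^{b,o}.
\]
\end{itemize}
We add these contributions and compensate the jump term containing $\rho'$. Since $Q_0(a)=N^{-1/2}$, we obtain for $t\leq T\wedge\tau_n$
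\begin{multline}\label{eq:path}
Q_t(a)\leq\sum_{o\in\opn}\int_0^t\!\int_0^\infty G_o(U_{s-}^N(a),U_{s-}(a),z)\,\bN^{a,o}(ds,dz)+\frac hN\sum_{b\neq a}D_t(b)\\
+N^{-1/2}+\frac{h^2Z}{2N^{3/2}}+\sup_{s\leq T}|M_s|+\int_0^T|V_s|\,ds,
\end{multline}
where
\begin{align*}
M_t&=\frac hN\sum_{b\neq a}\sum_{o\in\opn}\int_0^{t\wedge\tau_n}\!\!\int_0^\infty o\,\rho'(\Delta_{s-}(a))\,j^{b,o}\,\big(\bN^{b,o}(ds,dz)-ds\,dz\big),\\
V_s&=\frac hN\sum_{b\neq a}\psi(U_s(b))-h\,\E[\psi(U_s(a))].
\end{align*}

\textbf{Step 2. Expectations.} The martingale $M$ satisfies $\E M_T^2\leq h^2N^{-2}\,\E Z\leq2h^2\kappa T/N$. By Doob's inequality, $\E\sup_{s\leq T}|M_s|\leq2h\sqrt{2\kappa T/N}$. Since the copies are i.i.d.\ and $|\psi|\leq\kappa$ on $[-R,R]$,
\[
\E V_s^2=\frac{h^2}{N^2}\Big((N-1)\operatorname{Var}\big(\psi(U_s(a))\big)+\big(\E[\psi(U_s(a))]\big)^2\Big)\leq\frac{h^2\kappa^2}N.
\]
The second line of \eqref{eq:path} therefore has expectation at most $C_0N^{-1/2}$.

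The two terms on the right of the first line are nondecreasing in time. At time $t\wedge\tau_n$, the first has expectation at most $\Lambda\int_0^tq(s)\,ds$, by Proposition~\ref{prop:reset} and $|\Delta(a)|\leq Q(a)$. The second has expectation at most $q(t)/2$, because $hD(b)\leq Q(b)/2$. Taking the maximum over $a$, we get
\[
q(t)\leq\Lambda\int_0^tq(s)\,ds+\frac12q(t)+C_0N^{-1/2},\qquad t\leq T.
\]
By Grönwall's lemma,
\begin{equation}\label{eq:final}
q(T)\leq2C_0e^{2\Lambda T}N^{-1/2}=CN^{-1/2}.
\end{equation}

\textbf{Step 3. Letting $n\to\infty$.} Every opinion of the network is shared with a copy or is a mismatch. On $\{\tau_n\leq T\}$ we thus have $n\leq Z+\sum_bD_{T\wedge\tau_n}(b)$, and by \eqref{eq:final} the mean of the right-hand side is bounded in $n$. Hence $\P(\tau_n\leq T)\to0$, and the network does not explode. Monotone convergence in \eqref{eq:final} now gives $\E\sup_{t\leq T}Q_t(a)\leq CN^{-1/2}$, which implies the stated bound. Finally, $m,R,K,\kappa,\Lambda$ and $C_0$ are nondecreasing in $L,T,h$, and so is $C$.
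\end{proof}

\begin{remark}
The proof also gives $\E D_T(a)\leq C/(2h\sqrt N)$. With probability at least $1-kC/(2h\sqrt N)$, any $k$ given actors therefore voice the same opinions at the same times as their independent copies throughout $[0,T]$.
\end{remark}

\begin{remark}
Only the copies need to be bounded and independent. Keep their initial values $U_0(a)$ i.i.d.\ and bounded by $L$, and start the network from arbitrary integrable pressures, all initial values being jointly independent of the Poisson measures. Then $q$ is still finite and $Q_0(a)\leq N^{-1/2}+|\Delta_0(a)|$. The same proof gives
\[
\E\Big(\sup_{t\leq T}|U_t^N(a)-U_t(a)|\Big)\leq C\Big(N^{-1/2}+\max_{b\in\A}\E|U_0^N(b)-U_0(b)|\Big).
\]
\end{remark}

\end{document}
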